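\documentclass[a4paper,12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Cs}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Ps}{\mathbb P}
\newcommand{\Ba}{\mathbb B}
\newcommand{\cP}{\mathcal P}
\newcommand{\db}{\bar\partial}
\newcommand{\Cinf}{\mathscr C^\infty}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\title[Exponential Decay of Bergman Kernels for Non-Analytic Metrics]
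{Exponential Decay of Bergman Kernels for Non-Analytic Metrics
and a Conjecture of Zelditch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Bergman kernels $B_k$ of high powers of a positive line bundle decay
exponentially off the diagonal when the Hermitian metric is real-analytic.
Zelditch conjectured the converse, and Christ proved it for weights on
$\mathbb C^n$ that are invariant under imaginary translations. We show that the
conjecture fails on every polarized manifold. Any compact totally disconnected
set is the analytic singular support of a smooth positive metric with
exponential decay. Even the Gaussian bound
$|B_k(x,y)|\le Ck^ne^{-ck\,d(x,y)^2}$ holds for some non-analytic metrics.

We also determine exactly which singular sets are harmless. Let $E$ be closed and
$x\ne y$. If no connected component of $E$ contains both points, then $B_k(x,y)$
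decays exponentially for every positive metric that is analytic outside $E$.
Otherwise, for such metrics it can decay as slowly as
$\exp(-f(k)\sqrt{k\log k})$ along a subsequence, with $f\to\infty$ arbitrary.
This is the worst rate possible for a smooth metric. The upper bounds come from a
localization theorem with exponentially small errors, which needs only a weak
local spectral gap and also covers semipositive metrics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Consider an ample line bundle $L$ over a compact complex manifold $X$ of dimension
$n$, a smooth metric $h$ on $L$ with positive curvature, and the Bergman kernels
$B_k(x,y)$ of the powers $L^k$. Close to the diagonal these kernels have a complete
asymptotic expansion; see \cite{BBS,MM07}. Away from the diagonal, their size
depends on the regularity of $h$. The bound $Ck^ne^{-c\sqrt k\,d(x,y)}$ goes back to
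Christ \cite{Chr91} and Delin \cite{Del}, and was proved in great generality by Ma
and Marinescu \cite{MM15}. Christ later showed that, at a fixed positive distance
from the diagonal,
\begin{equation}\label{eq:christ}
|B_k(x,y)|\le \exp\bigl(-f(k)\sqrt{k\log k}\bigr)
\end{equation}
for some $f(k)\to\infty$ depending on $h$, and that this is optimal in the class of
all smooth metrics \cite{Chr03,Chr18a}. Hezari and Xu \cite{HX20} obtained faster,
but still subexponential, rates for classes such as the Gevrey classes. If $h$ and
the volume form are real-analytic, then
\begin{equation}\label{eq:gauss}
|B_k(x,y)|\le Ck^ne^{-ck\,d(x,y)^2},\qquad x,y\in X,\quad k\in\N .
\end{equation}
We refer to Rouby--Sj\"ostrand--V\~u Ng\d{o}c \cite{RSV}, Charles \cite{Cha},
Deleporte \cite{Dep} and Deleporte--Hitrik--Sj\"ostrand \cite{DHS} for the analytic
theory.

Zelditch conjectured that exponential decay off the diagonal occurs \emph{only} for
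real-analytic metrics. The problem is recorded by Christ in \cite{Chr18b}, where it
is answered affirmatively for uniformly strictly plurisubharmonic weights on $\Cs^n$
that depend only on $\re z$. To our knowledge, it has remained open without this
symmetry.

In this paper we disprove the conjecture, in every dimension and even under the
stronger hypothesis \eqref{eq:gauss} (cf.\ Theorem~\ref{Thm_counter}). We then
identify what does govern the decay, namely the connectedness of the set on which the
metric is allowed to be non-analytic (cf.\ Theorem~\ref{Thm_dich}). A thin analytic
shell separating two points forces exponential decay between them. On the other
hand, singularities placed on any continuum joining the two points can slow the decay
down to \eqref{eq:christ}.

The upper bounds rest on an idea of Chiang \cite{Chi}. For semipositive line bundles,
that paper compares $B_k$ near a point with the kernel of a rescaled germ of the
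metric, extended to $\Cs^n$. The comparison holds up to $O(k^{-\infty})$, and apart
from the model it uses only a weak local spectral gap, a notion due to Hsiao and
Marinescu \cite{HM}. We carry out this scheme with exponentially small errors. Here
the scale is set by the distance to the singular set instead of the vanishing order
of the curvature, and the reproducing property replaces the Helffer--Sj\"ostrand
formula. To estimate the model kernel we deform the cycle of integration in the
complexification, a technique of Sj\"ostrand \cite{Sj}; see also \cite{DHS}. Decay
from one fixed analytic point is essentially contained in \cite{RSV}, and the
qualitative counterexample with a finite singular set could also be deduced from
there. We need uniformity at small scales, and decay between two points neither of
which is analytic, so we give direct proofs. For the lower bound we place weak
scatterers along an arc. Earlier examples of slow decay caused by non-analytic
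perturbations are due to Christ \cite{Chr03} and, for magnetic eigenfunctions, to
Erd\H{o}s \cite{Erd}.

\subsection{Setting and main results}
Throughout, $X$ is compact and connected. We fix a Hermitian form $\omega$, with
distance $d$ and geodesic balls $\Ba(x,r)$, and a smooth volume form $dV$. For a
smooth metric $h$ on $L$, let $B_k$ be the orthogonal projection of
$L^2(X,L^k;h^k,dV)$ onto $H^0(X,L^k)$, and let $|B_k(x,y)|$ be the pointwise norm of
its kernel. We say that $B_k$ \textbf{decays exponentially off the diagonal} if for
every $\delta>0$ there are $C,c>0$ with
\[
|B_k(x,y)|\le Ce^{-ck}\qquad\text{for all }k\in\N\text{ and }d(x,y)\ge\delta .
\]
The \emph{analytic singular support} of $h$ is the complement of the largest open set
on which $h$ is real-analytic. Every ample line bundle has a real-analytic positive
metric, by the Kodaira embedding theorem.

\begin{definition}\label{def:unif}
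A compact set $E\subset X$ is \textbf{uniformly disconnected} if there is
$a\in(0,1)$ with the following property. For all $x\in X$ and $0<t\le\diam X$ there is
an open set $U$ such that $\Ba(x,at)\subset U\subset\Ba(x,t)$ and
$d(\partial U,E)\ge at$.
\end{definition}

This is a form of a notion of David and Semmes \cite{DS}. It holds for finite sets,
by the pigeonhole principle.

\begin{theorem}\label{Thm_counter}
Let $L$ be ample, let $h_0$ be a real-analytic positive metric on $L$, and let $dV$ be
real-analytic. Let $E\subset X$ be nonempty, compact and totally disconnected. Then
there are smooth positive metrics $h$, arbitrarily close to $h_0$ in the
$\Cinf$-topology, with the following properties.

\noindent\textbf{(a) Exponential decay.} The analytic singular support of $h$ is
exactly $E$, and $B_k$ decays exponentially off the diagonal.

\noindent\textbf{(b) Gaussian decay.} If $E$ is uniformly disconnected, then $B_k$
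also satisfies \eqref{eq:gauss}.

Both statements remain true if $dV$ is replaced by the volume form of the curvature
of $h$.
\end{theorem}

The next theorem shows that the topological hypothesis on $E$ is the right one.

\begin{theorem}\label{Thm_dich}
Let $L$ be ample, let $E\subset X$ be closed, and let $x\ne y$ be points of $X$.

\noindent\textbf{(a) Separated points.} Assume that no connected component of $E$
contains both $x$ and $y$. Let $h$ be a smooth semipositive metric. Suppose that on
$X\setminus E$ the curvature is positive and both $h$ and $dV$ are real-analytic. Then
there are $C,c>0$ such that
\[
|B_k(x',y')|\le Ce^{-ck}
\]
for all $k$ and all $(x',y')$ in a neighborhood of $(x,y)$.

\noindent\textbf{(b) Connected points.} Assume that $x$ and $y$ lie in the same
component of $E$ and that $dV$ is real-analytic. For every function $f(k)\to\infty$
there is a smooth positive metric $h$, real-analytic on $X\setminus E$, such that
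\[
|B_k(x,y)|\ge\exp\bigl(-f(k)\sqrt{k\log k}\bigr)\qquad\text{for infinitely many }k .
\]
\end{theorem}

By \eqref{eq:christ}, the lower bound in (b) cannot be improved. Applying (a) on the
compact sets $\{d(x,y)\ge\delta\}$, and (b) with $f(k)=\log k$, we obtain the
following.

\begin{corollary}\label{cor:iff}
Let $L$ be ample and $dV$ real-analytic. A closed set $E\subset X$ is totally
disconnected if and only if $B_k$ decays exponentially off the diagonal for every
smooth positive metric that is real-analytic on $X\setminus E$.
\end{corollary}

There is no conflict with \cite{Chr18b}. In that setting the singular support is
invariant under imaginary translations, so it is totally disconnected only when it is
empty.

\subsection{Examples}

\begin{example}[A projective counterexample]\label{ex:proj}
Let $X=\Ps^n$ and $L=\mathcal O(1)$, and write $Z=(Z_0,Z')$. For small $t\neq0$, the
metric
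\[
h=h_{\mathrm{FS}}\,\exp\bigl(-t\,e^{-|Z_0|^2/|Z'|^2}\bigr)
\]
is smooth, positive and $U(n)$-invariant. It is not analytic at $[1:0:\dots:0]$, and
its Bergman kernels satisfy \eqref{eq:gauss}. It is a special case of the construction
in Section~\ref{sec_disc}.
\end{example}

\begin{example}[Large singular sets]
In Theorem~\ref{Thm_counter}(a) we may take for $E$ a Cantor set whose volume is as
close to $\vol(X)$ as we wish. In (b) we may take, in a chart, the $2n$-fold product of
the middle-$\alpha$ Cantor set. Its Hausdorff dimension tends to $2n$ as $\alpha\to0$.
To check Definition~\ref{def:unif} for small $t$, choose a generation of cubes whose
size is a small fixed fraction of $t$, and enlarge each cube by a third of the gap.
Then let $U$ be the union of $\Ba(x,t/2)$ and the open enlarged cubes that meet it.
\end{example}

\begin{remark}
Theorem~\ref{Thm_dich}(b) does not say that \emph{every} metric with connected singular
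support has slow decay. The product of two copies of Example~\ref{ex:proj} on
$\Ps^1\times\Ps^1$ satisfies \eqref{eq:gauss}, and it is singular along two intersecting
curves. We do not know whether exponential decay forces $h$ to be analytic on a dense
open set.
\end{remark}

\subsection*{Organization of the paper}
The localization theorem is stated in Section~\ref{sec_frame}, and standard estimates are
collected in Section~\ref{sec_prel}. The model on $\Cs^n$ is treated in
Section~\ref{sec_model} and transferred to $X$ in Section~\ref{sec_loc}.
Theorems~\ref{Thm_counter} and \ref{Thm_dich}(a) are proved in Section~\ref{sec_disc},
and Theorem~\ref{Thm_dich}(b) in Section~\ref{sec_conn}.

\section{General spectral localization framework}\label{sec_frame}

Here $(L,h)$ is any holomorphic line bundle on $X$ with a smooth metric. No global sign
condition is imposed on its curvature. We use a first-order version of the localized
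mild spectral gap of \cite{HM,Chi}.

\begin{definition}\label{def:gap}
Let $D\subset X$ be open and let $\gamma_k\ge1$. The \textbf{localized gap with
constants $\gamma_k$} holds on $D$ if, for all large $k$,
\begin{equation}\label{eq:gap}
\|(\Id-B_k)u\|\le\gamma_k\,k^{-1/2}\|\db u\|,\qquad u\in\Cinf_c(D,L^k).
\end{equation}
\end{definition}

Fix a finite atlas of holomorphic charts $\xi$ with holomorphic frames $e$ of $L$, each of
which extends to a neighborhood of the closure of its domain. Write
$|e|_h^2=e^{-\varphi}$ and $dV=v\,d\lambda$, where $d\lambda$ is Lebesgue measure. Choose
$r_0\in(0,1]$ and, for each $p\in X$, one of these charts containing the coordinate ball
of radius $r_0$ about $p$. For $0<r\le r_0$, put
\[
\cP(p,r):=\bigl\{(\xi,\eta)\in\Cs^n\times\Cs^n;\ |\xi-\xi(p)|<r,\
|\eta-\overline{\xi(p)}|<r\bigr\}.
\]
A function $g$ \emph{extends to} $\cP(p,r)$ if there is a holomorphic function
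$\widetilde g$ on $\cP(p,r)$ with $\widetilde g(\xi,\bar\xi)=g(\xi)$.

\begin{definition}\label{def:reg}
A point $p$ is \textbf{regular} if $h$ and $dV$ are real-analytic near $p$ and the
curvature is positive at $p$. It is \textbf{$(M,r)$-regular} if
$(\varphi_{a\bar b}(p))\ge M^{-1}\Id$, and $\varphi$ and $\log v$ extend to $\cP(p,r)$
with all derivatives of order at most $3$ bounded by $M$.
\end{definition}

Regular points form an open set. On a compact subset of it, all points are
$(M,r)$-regular for one $M$ and all small $r$.

\begin{theorem}[Localization and off-diagonal decay]\label{Thm_loc}
Assume the localized gap with constants $\gamma_k$ on $D$, and let $M\ge1$. There are
$C,c>0$, independent of $r$ and $k$, such that the following hold whenever
\eqref{eq:gap} does.

\smallskip
\noindent\textbf{(a) Decay from a regular point.} If $y$ is $(M,r)$-regular and
$\Ba(y,r)\subset D$, then
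\[
|B_k(x,y)|\le C\gamma_k\,k^ne^{-ckr^2}\qquad\text{whenever }d(x,y)\ge r .
\]

\noindent\textbf{(b) Decay across a regular shell.} Let $U\subset X$ be open and let
$S:=\{p;\ d(p,\partial U)\le r\}$. Assume that every point of $S$ is $(M,r)$-regular and
that $\{p;\ d(p,U)\le2r\}\subset D$. If $x\in U$ and $y\notin U$ both have distance at
least $2r$ from $\partial U$, then
\[
|B_k(x,y)|\le C\gamma_k\,k^n\bigl(1+k^n\vol S\bigr)^{1/4}e^{-ckr^2}.
\]
\end{theorem}

Part (b) asks for neither analyticity nor positivity near $x$ and $y$. Taking $r$ small
and fixed gives the next statement.

\begin{corollary}\label{cor:shell}
Assume the localized gap on $D$ with $\log\gamma_k=o(k)$. Let $U\Subset D$ be an open set
whose boundary points are all regular. Then $|B_k(x,y)|\le Ce^{-ck}$, locally uniformly
for $(x,y)\in U\times(X\setminus\overline U)$.
\end{corollary}

\section{Preliminaries, notation and set-up}\label{sec_prel}

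\subsection{Standard notation}
The letters $C,c$ stand for positive constants that may change from line to line, and
$A\asymp A'$ means $cA'\le A\le CA'$. We write $\Ba_r:=\{|z|<r\}\subset\Cs^n$ and
$z\cdot w:=\sum z_aw_a$. For a real weight $\psi$ on $\Cs^n$ and a parameter $\mu\ge1$,
\[
(f|g)_\psi:=\int_{\Cs^n}f\bar g\,e^{-\mu\psi}d\lambda,\qquad \|f\|_\psi^2:=(f|f)_\psi .
\]
For $y\in X$, choose a unit vector of $L_y$ and use it to identify $L_y^k$ with $\Cs$. Let
$b_y\in H^0(X,L^k)$ be the section with $(s|b_y)=s(y)$ for all $s\in H^0(X,L^k)$. Then
$|B_k(x,y)|=|b_y(x)|=|b_x(y)|$.

\subsection{Basic estimates}
Subtracting from $\varphi$ its affine Taylor polynomial at $x$ and using the mean value
inequality, we get
\begin{equation}\label{eq:mean}
|s(x)|^2\le Ck^n\int_{\Ba(x,k^{-1/2})}|s|^2\,dV
\end{equation}
for every section $s$ of $L^k$ that is holomorphic on this ball. In particular,
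\begin{equation}\label{eq:trivial}
\|b_y\|^2\le Ck^n,\qquad |B_k(x,y)|\le Ck^n .
\end{equation}

We use H\"ormander's theorem \cite{Hor} on $\Cs^n$ in the following form. Suppose that
$(\psi_{a\bar b})\ge\frac12\Id$ and that $\alpha$ is a smooth, compactly supported,
$\db$-closed $(0,1)$-form. Then there is a smooth $g$ with
\begin{equation}\label{eq:hor}
\db g=\alpha,\qquad \|g\|_\psi\le C\mu^{-1/2}\|\alpha\|_\psi .
\end{equation}

\begin{lemma}\label{lem:gap}
Let $L$ be ample. If $h$ is positive, the localized gap holds on $X$ with $\gamma_k=C$. If
$h$ is semipositive, it holds on $X$ with $\gamma_k=C\sqrt k$.
\end{lemma}

\begin{proof}
Changing $\omega$ affects $\gamma_k$ only by a constant, so we take $\omega$ K\"ahler.
Regard $u$ as an $(n,0)$-form with values in $L^k\otimes K_X^{-1}$. If $h$ is positive, the
metric induced by $h^k$ and $dV$ has curvature at least $ck\omega$ for large $k$. If $h$ is
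semipositive, replace $h^k$ by $h^{k-k_1}h_0^{k_1}$, where $h_0$ is positive and $k_1$ is
large and fixed. The curvature is then at least $\omega$, and the norms change by a factor
independent of $k$. The H\"ormander--Demailly estimate \cite{Dem} gives a solution of
$\db u'=\db u$ with $\|u'\|\le Ck^{-1/2}\|\db u\|$ in the first case, and with
$\|u'\|\le C\|\db u\|$ in the second. The solution of least norm is $(\Id-B_k)u$.
\end{proof}

One further known result is used, in Section~\ref{sec_conn} only. Let $h$ be positive, and
let $d_h$ be the distance of the K\"ahler metric $\sum\varphi_{a\bar b}\,d\xi_a\,d\bar\xi_b$.
For every $b>0$ and all large $k$,
\begin{equation}\label{eq:near}
|B_k(x,y)|\asymp k^ne^{-k\,d_h(x,y)^2/2}\qquad\text{if }d_h(x,y)\le b\sqrt{\log k/k}.
\end{equation}
This is a direct consequence of the near-diagonal expansion \cite[Theorem~3.1]{BBS}, whose
remainder is smaller than any prescribed power of $k$. See also
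\cite[Theorem~4.2.1]{MM07} and \cite{SZ}.

\section{Model space and off-diagonal estimate}\label{sec_model}

Let $\eps>0$. We call $\phi=|z|^2+q$ an \emph{$\eps$-model weight} if the following hold:
\begin{itemize}
\item $q\in\Cinf_c(\Cs^n,\R)$, $q(0)=0$ and $\|q\|_{\mathscr C^2}\le\eps$;
\item $q(z)=Q(z,\bar z)$ on $\Ba_1$, where $Q$ is holomorphic on $\Ba_1\times\Ba_1$ and
$\|Q\|_{\mathscr C^2}\le\eps$.
\end{itemize}
Let $\mathcal F$ be the space of entire functions with $\|f\|_\phi<\infty$. Let
$K\in\mathcal F$ be its reproducing kernel at the origin, so that $f(0)=(f|K)_\phi$. In this
section all constants depend only on $n$. As in \eqref{eq:mean}, if $f$ is holomorphic on
$\Ba_{1/8}$, then
\begin{equation}\label{eq:mean0}
|f(0)|^2\le C\mu^n\int_{\Ba_{1/8}}|f|^2e^{-\mu\phi}d\lambda .
\end{equation}
In particular, $\|K\|_\phi^2\le C\mu^n$.

\begin{theorem}[Off-diagonal estimate]\label{Thm_model}
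There is $\eps>0$ such that, for all $\eps$-model weights and all $\mu\ge1$,
\begin{equation}\label{eq:tail}
\int_{|z|\ge1/4}|K|^2e^{-\mu\phi}d\lambda\le C\mu^ne^{-\eps\mu}.
\end{equation}
\end{theorem}

\begin{proof}
Fix a smooth real function $\psi_0$ with $\psi_0=0$ for $|z|\le\frac18$ and $\psi_0=-1$ for
$|z|\ge\frac14$, and put $\phi_+:=\phi+\eps\psi_0$. It suffices to prove that
$\|K\|_{\phi_+}^2\le C\mu^n$. We will construct a weight $\phi_-$ such that
$(\cdot|\cdot)_\phi$ puts the norms $\|\cdot\|_{\phi_+}$ and $\|\cdot\|_{\phi_-}$ in duality on
$\mathcal F$. Let $\mathcal S:=\{\frac18\le|z|\le\frac14\}$ and
$\Phi(z,w):=z\cdot w+Q(z,w)$.

\smallskip
\noindent\emph{Step 1: the deformed cycle.} For $z\in\Ba_{1/2}$, we solve
\begin{equation}\label{eq:cycle}
\Phi_z(z,w)=\frac{\partial\phi_+}{\partial z}(z)
\end{equation}
for $w=\bar z+\beta$. The equation reads
\[
\beta=\eps\frac{\partial\psi_0}{\partial z}(z)-Q_z(z,\bar z+\beta)+Q_z(z,\bar z).
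\]
For small $\eps$, the right-hand side is a contraction of $\{|\beta|\le\frac14\}$. The solution
$\beta(z)$ is smooth, vanishes outside $\mathcal S$, and satisfies
$\|\beta\|_{\mathscr C^1}\le C\eps$ by implicit differentiation. Extend it by zero, and put
\[
w(z):=\bar z+\beta(z),\qquad \zeta(z):=\overline{w(z)},\qquad
J:=\det\frac{\partial w}{\partial\bar z}=1+O(\eps).
\]
Then $z\mapsto\zeta(z)$ is a diffeomorphism of $\Cs^n$, equal to the identity outside
$\mathcal S$ and $C\eps$-close to it in $\mathscr C^1$. Let $\Psi(z):=\Phi(z,w(z))$ on
$\Ba_{1/2}$, and $\Psi:=\phi$ elsewhere. For functions $f,g$ on $\Cs^n$, define
\[
[f,g]:=\int_{\Cs^n}f(z)\,\overline{g(\zeta(z))}\,e^{-\mu\Psi(z)}J(z)\,d\lambda(z).
\]
We claim that
\begin{equation}\label{eq:stokes}
[f,g]=(f|g)_\phi,\qquad f,g\in\mathcal F .
\end{equation}
Indeed, $f(z)\overline{g(\bar w)}e^{-\mu\Phi(z,w)}\,dz\wedge dw$ is a holomorphic form of top
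degree on $\Ba_1\times\Ba_1$, hence closed. The chains
$z\mapsto(z,\bar z+\sigma\beta(z))$, where $|z|\le\frac12$ and $0\le\sigma\le1$, coincide near
their boundary. Stokes' theorem gives the same integral for $\sigma=0$ and $\sigma=1$. For
$|z|\ge\frac12$ the integrands of the two sides of \eqref{eq:stokes} are equal.

\smallskip
\noindent\emph{Step 2: the dual weight.} Define $\phi_-$ by
\[
\phi_-(\zeta(z)):=2\re\Psi(z)-\phi_+(z).
\]
Outside $\mathcal S$ we have $\phi_-=\phi-\eps\psi_0$. Thus $\phi_--\phi$ is bounded and
vanishes on $\Ba_{1/8}$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
|[f,g]|\le C\|f\|_{\phi_+}\|g\|_{\phi_-}.
\end{equation}
On $\Ba_{1/2}$, equation \eqref{eq:cycle} yields
\begin{equation}\label{eq:dPsi}
d\Psi=\partial\phi_++\Phi_w\cdot d\bar\zeta,
\end{equation}
and therefore $d\phi_-=2\re(\Phi_w\cdot d\bar\zeta)$. Hence
$\partial\phi_-/\partial\bar\zeta=z+Q_w(z,w(z))$. Differentiating once more, we see that the
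complex Hessian of $\phi_-$ is $\Id+O(\eps)$. This is also true outside $\Ba_{1/2}$. So
\eqref{eq:hor} applies to $\phi_-$ if $\eps$ is small.

\smallskip
\noindent\emph{Step 3: an almost holomorphic partner for $K$.} Define $F$ by
\[
F(\zeta(z)):=K(z)\,G(z),\qquad G:=\exp\bigl(\mu(\overline\Psi-\phi_+)\bigr).
\]
We have $|G|^2e^{-\mu\phi_-(\zeta)}=e^{-\mu\phi_+}$. Consequently
\begin{equation}\label{eq:F}
\|F\|_{\phi_-}\le C\|K\|_{\phi_+},\qquad
[K,F]=\int|K|^2e^{-\mu\phi_+}J\,d\lambda=(1+O(\eps))\|K\|_{\phi_+}^2 .
\end{equation}
Outside $\mathcal S$, the function $G$ is locally constant and $F$ is holomorphic. On
$\Ba_{1/2}$, the conjugate of \eqref{eq:dPsi} gives
\[
d(KG)=G\,\bigl(\partial K-\mu K\partial\phi_+\bigr)+\mu KG\,\overline{\Phi_w}\cdot d\zeta .
\]
The last term is of type $(1,0)$ in the variable $\zeta$. The first is a combination of the
forms $dz_a=d\zeta_a-d\bar\beta_a$, whose $(0,1)$-parts in $\zeta$ are $O(\eps)$. Hence
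\[
\|\db F\|_{\phi_-}\le C\eps\,\bigl\|\mathbf 1_{\mathcal S}\,
(\partial K-\mu K\partial\phi_+)\bigr\|_{\phi_+}.
\]
For $g\in\Cinf_c(\Cs^n)$, integration by parts shows that
\[
\|\partial g-\mu g\,\partial\phi_+\|_{\phi_+}^2=\|\db g\|_{\phi_+}^2
+\mu\int\sum_a(\phi_+)_{a\bar a}\,|g|^2e^{-\mu\phi_+}d\lambda .
\]
Apply this to the product of $K$ and a fixed cut-off function equal to $1$ near
$\mathcal S$. We obtain $\|\db F\|_{\phi_-}\le C\eps\mu^{1/2}\|K\|_{\phi_+}$.

\smallskip
\noindent\emph{Step 4: conclusion.} By \eqref{eq:hor}, there is $g$ with $\db g=\db F$ and
$\|g\|_{\phi_-}\le C\eps\|K\|_{\phi_+}$. Then $f:=F-g$ belongs to $\mathcal F$, and
$\|f\|_{\phi_-}\le C\|K\|_{\phi_+}$. By \eqref{eq:stokes}, \eqref{eq:cs} and \eqref{eq:F},
\[
|f(0)|=|(K|f)_\phi|=|[K,F]-[K,g]|\ge(1-C\eps)\|K\|_{\phi_+}^2 .
\]
Fix $\eps$ so small that $C\eps\le\frac12$. Since $\phi_-=\phi$ on $\Ba_{1/8}$, estimate
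\eqref{eq:mean0} gives $|f(0)|\le C\mu^{n/2}\|K\|_{\phi_+}$. Therefore
$\|K\|_{\phi_+}\le C\mu^{n/2}$.
\end{proof}

From now on $\eps$ is fixed, small enough for the next proof as well. Let
$\chi\in\Cinf_c(\Ba_1,[0,1])$ be equal to $1$ on $\Ba_{1/2}$.

\begin{corollary}\label{cor:repro}
For every holomorphic function $f$ on $\Ba_1$,
\[
|f(0)-(\chi f|K)_\phi|\le C\mu^{n/2}e^{-\eps\mu/2}\,\|\mathbf 1_{\Ba_1}f\|_\phi .
\]
\end{corollary}

\begin{proof}
Normalize $\|\mathbf 1_{\Ba_1}f\|_\phi=1$. Fix a smooth $\psi_1\le0$ with $\psi_1=-1$ on
$\Ba_{1/4}$ and $\psi_1=0$ outside $\Ba_{1/2}$. Apply \eqref{eq:hor} with the weight
$\phi+\eps\psi_1$ and the form $f\db\chi$, which vanishes on $\Ba_{1/2}$. We get a function
$g$, holomorphic on $\Ba_{1/2}$, such that
\[
\chi f-g\in\mathcal F,\qquad \|g\|_\phi\le C,\qquad
\|\mathbf 1_{\Ba_{1/4}}g\|_\phi\le Ce^{-\eps\mu/2}.
\]
The reproducing property gives $f(0)-(\chi f|K)_\phi=g(0)-(g|K)_\phi$. We bound $g(0)$ by
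\eqref{eq:mean0}. In $(g|K)_\phi$, we use the smallness of $g$ on $\Ba_{1/4}$ and
\eqref{eq:tail} on the complement.
\end{proof}

\section{Scaling of metrics and localization: Proof of Theorem~\ref{Thm_loc}}\label{sec_loc}

\subsection{The rescaled and extended weight}
Let $y$ be $(M,r)$-regular. Put
\[
\rho:=\theta r,\qquad \mu:=k\rho^2,
\]
where $\theta\in(0,\frac12)$ will be small depending on $M$. If $\mu\le1$, then
Theorem~\ref{Thm_loc}(a) follows from \eqref{eq:trivial}. So we assume $\mu\ge1$.

Choose a matrix $A$ that transforms the Levi form of $\varphi$ at $y$ into the identity. Both
$A$ and $A^{-1}$ are bounded in terms of $M$. Introduce coordinates $z$ by
$\xi=\xi(y)+\rho Az$. For small $\theta$, the set $\{|z|\le2\}$ lies in $\Ba(y,r/2)$. Taylor's
formula for $\widetilde\varphi$ and $\widetilde{\log v}$ gives
\[
\varphi=2\re P(z)+\rho^2\bigl(|z|^2+Q_1(z,\bar z)\bigr),\qquad
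\log v=\log v(y)+Q_2(z,\bar z).
\]
Here $P$ is a holomorphic polynomial of degree at most two. The functions $Q_1,Q_2$ are
holomorphic on $\Ba_2\times\Ba_2$, vanish at the origin, and have $\mathscr C^2$-norms at most
$C\rho$. Fix $\chi_1\in\Cinf_c(\Ba_2,[0,1])$ equal to $1$ on $\Ba_1$, and set
\[
\phi(z):=|z|^2+\chi_1(z)\bigl(Q_1-\mu^{-1}Q_2\bigr)(z,\bar z).
\]
If $\theta$ is small, this is an $\eps$-model weight for every $r\le r_0$ and every $\mu\ge1$.

The frame $e_y:=\exp(P)\,e$ has norm $1$ at $y$. On $\Ba_1$ we have the exact identity
\begin{equation}\label{eq:scale}
|f e_y^k|^2\,dV=\nu\,|f|^2e^{-\mu\phi}\,d\lambda(z),\qquad
\nu:=v(y)|\det A|^2\rho^{2n}.
\end{equation}
Note that $\mu^n/\nu\asymp k^n$.

\subsection{Decay from a regular point}
\begin{proof}[Proof of Theorem~\ref{Thm_loc}(a)]
Let $K$ be the kernel of the model weight $\phi$, and put
\[
u:=\nu^{-1}\chi K\,e_y^k\in\Cinf_c(D,L^k).
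\]
We define $b_y$ using the unit vector $e_y(y)$. Let $s\in H^0(X,L^k)$, and write $s=fe_y^k$ on
$\Ba_1$. By \eqref{eq:scale} and Corollary~\ref{cor:repro},
\[
|(s|b_y-u)|=|f(0)-(\chi f|K)_\phi|\le Ck^{n/2}e^{-\eps\mu/2}\|s\| .
\]
Thus $\|b_y-B_ku\|\le Ck^{n/2}e^{-\eps\mu/2}$. The form $\db\chi$ is supported in
$\{|z|\ge\frac12\}$, and its $\omega$-norm is $O(\rho^{-1})$. Hence \eqref{eq:tail} gives
$\|\db u\|\le C\rho^{-1}k^{n/2}e^{-\eps\mu/2}$. Since $k^{-1/2}\rho^{-1}\le1$, the localized gap
yields
\begin{equation}\label{eq:local}
\|b_y-u\|\le C\gamma_k\,k^{n/2}e^{-\eps\mu/2}.
\end{equation}
Suppose that $d(x,y)\ge r$. As $k^{-1/2}\le\rho\le r/2$, the section $u$ vanishes on
$\Ba(x,k^{-1/2})$. The assertion now follows from \eqref{eq:local} and \eqref{eq:mean}, with
$c=\eps\theta^2/2$.
\end{proof}

\subsection{Decay across a regular shell}
\begin{proof}[Proof of Theorem~\ref{Thm_loc}(b)]
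By \eqref{eq:trivial}, we may assume $kr^2\ge1$. Every $p\in S$ satisfies $d(p,y)\ge r$ and
$\Ba(p,r)\subset D$. Applying part (a) at $p$ to $|b_y(p)|=|b_p(y)|$, we get
\[
\|b_y\|_{L^2(S)}\le C\gamma_k\,k^n(\vol S)^{1/2}e^{-ckr^2}.
\]
Choose $\chi_U\in\Cinf_c(U,[0,1])$ with $\chi_U=1$ on $U\setminus S$ and $|d\chi_U|\le C/r$. Put
$g:=(\Id-B_k)(\chi_Ub_y)$. By the localized gap,
\[
\|g\|\le\gamma_kk^{-1/2}\|b_y\,\db\chi_U\|\le C\gamma_k\|b_y\|_{L^2(S)} .
\]
Since $\chi_U=0$ on $\Ba(y,r)$, the section $g$ coincides there with the holomorphic section
$-B_k(\chi_Ub_y)$. The reproducing property and \eqref{eq:mean} therefore give
\[
\int_X\chi_U|b_y|^2dV=\bigl(B_k(\chi_Ub_y)\,\big|\,b_y\bigr)=-g(y)\le Ck^{n/2}\|g\| .
\]
Finally, $\chi_U=1$ on $\Ba(x,r)$. Using \eqref{eq:mean} once more, we find
\[
|b_y(x)|^2\le Ck^{3n/2}\|g\|\le C\gamma_k^2\,k^{2n}(k^n\vol S)^{1/2}e^{-ckr^2}.
\]
It remains to take square roots.
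\end{proof}

\begin{remark}\label{rem:gauss}
If $h$ is positive and both $h$ and $dV$ are real-analytic, then all points are $(M,r)$-regular
for one $M$ and all small $r$. Lemma~\ref{lem:gap} and part (a), with $r$ a small fixed multiple
of $d(x,y)$, then recover \eqref{eq:gauss}.
\end{remark}

\section{On disconnected singular sets: Theorems \ref{Thm_counter} and
\ref{Thm_dich}(a)}\label{sec_disc}

\begin{proof}[Proof of Theorem~\ref{Thm_dich}(a)]
The points $x$ and $y$ lie in different components of the compact set $E':=E\cup\{x,y\}$. In a
compact metric space, distinct components are separated by a set that is both open and closed.
So $E'=E_1\sqcup E_2$ with $E_1,E_2$ compact, $x\in E_1$ and $y\in E_2$. Let
\[
U:=\bigl\{p;\ d(p,E_1)<\tfrac12d(E_1,E_2)\bigr\}.
\]
Then $x\in U$ and $y\notin\overline U$. The boundary of $U$ does not meet $E$, so it consists of
regular points. Lemma~\ref{lem:gap} and Corollary~\ref{cor:shell}, with $D=X$, finish the proof.
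\end{proof}

To construct metrics, fix a real-analytic embedding $\iota$ of $X$ into a Euclidean space. For
example, compose a Kodaira embedding with the map sending a line to the orthogonal projection onto
it. For $p\in X$, put
\[
\varrho_p(x):=|\iota(x)-\iota(p)|^2\asymp d(x,p)^2 .
\]

\begin{lemma}\label{lem:rho}
There is $a_0>0$ such that, for all $y\ne p$, the function $\varrho_p$ extends to
$\cP(y,a_0d(y,p))$ and satisfies $|\widetilde\varrho_p-\varrho_p(y)|\le\frac12\varrho_p(y)$ there.
\end{lemma}

\begin{proof}
By compactness, the components $\iota_l$ of $\iota$ extend to $\cP(y,r_1)$ with uniformly bounded
derivatives, for some $r_1>0$ independent of $y$. Take $a_0\le1$ with $a_0\diam X\le r_1$. Then
$\widetilde\varrho_p=\sum_l(\widetilde\iota_l-\iota_l(p))^2$ differs from $\varrho_p(y)$ by at most
$Ca_0\,d(y,p)^2$ on $\cP(y,a_0d(y,p))$. Now decrease $a_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_counter}]
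Let $g_p:=\exp(-1/\varrho_p)$, with $g_p(p)=0$. These functions form a bounded subset of
$\Cinf(X)$. Each $g_p$ is flat at $p$ and positive elsewhere, so it is not analytic at $p$. By
Lemma~\ref{lem:rho},
\[
|\widetilde g_p|\le\exp\bigl(-c/d(y,p)^2\bigr)\qquad\text{on }\cP(y,a_0d(y,p)).
\]
By Cauchy's inequalities, for each $j$ the derivatives of $\widetilde g_p$ of order $j$ are bounded
on $\cP(y,\frac12a_0d(y,p))$, uniformly in $y$ and $p$.

Let $(p_j)$ be a finite or countable dense subset of $E$. For a real sequence
$\mathbf t=(t_j)\in\ell^1$, set
\[
\psi_{\mathbf t}:=\sum_jt_jg_{p_j},\qquad h:=h_0e^{-\psi_{\mathbf t}} .
\]
The map $\mathbf t\mapsto\psi_{\mathbf t}$ is continuous from $\ell^1$ to $\Cinf(X)$. Hence $h$ is
positive and close to $h_0$ when $\|\mathbf t\|_{\ell^1}$ is small. After decreasing $a_0$ to account
for $h_0$ and $dV$, the preceding bounds give an $M$ such that
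\begin{equation}\label{eq:reg}
\text{every }y\notin E\text{ is }\bigl(M,\tfrac12a_0\,d(y,E)\bigr)\text{-regular}.
\end{equation}
The same is true for the curvature volume form. Indeed, its density is a constant multiple of
$\det(\varphi_{a\bar b})$. The extension of this function is close to the one for $h_0$, together
with its derivatives of order at most $3$.

Next we choose $\mathbf t$. For fixed $j$, the sequences $\mathbf t$ for which $\psi_{\mathbf t}$ is
analytic near $p_j$ form a proper linear subspace of $\ell^1$. This subspace is the union, over large
$l\in\N$, of the closed sets
\[
\bigl\{\mathbf t;\ |\partial^\alpha\psi_{\mathbf t}|\le l^{|\alpha|+1}\alpha!\ \text{ on }
\Ba(p_j,1/l)\text{ for all }\alpha\bigr\},
\]
and so it is meagre. By Baire's theorem, there are arbitrarily small $\mathbf t$ such that
$\psi_{\mathbf t}$ is analytic near none of the points $p_j$. The analytic singular support of $h$ is
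then exactly $E$. Statement (a) follows from Theorem~\ref{Thm_dich}(a) and the compactness of
$\{d(x,y)\ge\delta\}$.

For (b), let $x\ne y$ and $t:=\frac12d(x,y)$. Let $U$ be given by Definition~\ref{def:unif}, and put
$r:=\frac14a_0at$. Every point of $S=\{d(\cdot,\partial U)\le r\}$ has distance at least $\frac12at$
from $E$. So it is $(M,r)$-regular by \eqref{eq:reg}. Moreover $x\in U$, $y\notin U$, and both points
have distance at least $at\ge2r$ from $\partial U$. Since $S\subset\Ba(x,2t)$, we have
$k^n\vol S\le C(kr^2)^n$. Theorem~\ref{Thm_loc}(b) and Lemma~\ref{lem:gap} give
\[
|B_k(x,y)|\le Ck^n(1+kr^2)^{n/4}e^{-ckr^2}
\]
for all large $k$, uniformly in $x$ and $y$. As $r\asymp d(x,y)$, this implies \eqref{eq:gauss}. The
finitely many remaining values of $k$ are covered by \eqref{eq:trivial}.
\end{proof}

On $\Ps^n$, with $p=[1:0:\dots:0]$, we can normalize $\iota$ so that $\varrho_p=|Z'|^2/|Z|^2$. This
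gives Example~\ref{ex:proj}.

\section{Connected singular sets: Theorem \ref{Thm_dich}(b)}\label{sec_conn}

\subsection{A chain of scatterers}
We first show that a tiny analytic perturbation along an arc can make one kernel $B_k(x,y)$ large.

\begin{proposition}\label{prop:chain}
Let $h$ be positive, and let $h$ and $dV$ be real-analytic. Let $\Gamma$ be a smooth embedded arc from
$x$ to $y$, and let $j\in\N$. There are a constant $C_*$ and, for all large $k$, finite sums
\[
V_k=\sum_ic_i\exp(-k^8\varrho_{x_i}),\qquad x_i\in\Gamma,\quad c_i>0,
\]
with the following properties. We have $\sum_ic_i+\|V_k\|_{\mathscr C^j}\to0$ as $k\to\infty$. The
Bergman kernel $B_k'$ of $L^k$ with the metric $h^k(1+V_k)$ satisfies
\[
|B_k'(x,y)|\ge\exp\bigl(-C_*\sqrt{k\log k}\bigr).
\]
\end{proposition}

\begin{proof}
Constants may depend on $h$, $\Gamma$ and $j$, but not on $k$ or on the indices along the chain. Put
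\[
N:=7n+8j+3,\qquad A:=N+2,\qquad \tau:=k^{-N}.
\]

\noindent\emph{Step 1: the chain.} Let $\ell$ be the $d_h$-length of $\Gamma$, and let
$m:=\lceil\ell\sqrt{k/(2A\log k)}\,\rceil$. Divide $\Gamma$ into $m$ arcs of length $\varsigma:=\ell/m$
by points $x=x_0,x_1,\dots,x_m=y$. Then $\frac12k\varsigma^2=A\log k+o(1)$. Set
\[
Z_i:=\Ba(x_i,k^{-3}),\qquad \beta_{il}:=k^{-n}\sup_{Z_i\times Z_l}|B_k| .
\]
Let $z\in\Ba(x_i,1/k)$, $z'\in\Ba(x_l,1/k)$ and $p:=|i-l|\ge1$. Since $\Gamma$ is embedded, we have
$d_h(z,z')\ge cp\varsigma$. By \eqref{eq:gauss} (cf.\ Remark~\ref{rem:gauss}), it follows that
$\beta_{il}\le Ck^{-c'Ap^2}$ for some $c'>0$. Fix $p_0\ge2$ with $c'p_0\ge2$. For $p\le p_0$ we have
$d_h(z,z')=p\varsigma+O(\varsigma^2)$, so \eqref{eq:near} gives
\begin{equation}\label{eq:twosided}
|B_k(z,z')|\asymp k^{n-Ap^2}.
\end{equation}
Together with \eqref{eq:trivial}, these estimates yield
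\begin{equation}\label{eq:beta}
\beta_{il}\le C,\qquad \beta_{i,i+1}\asymp k^{-A},\qquad
\beta_{i,i+p}\le Ck^{-2Ap}\quad(p\ge2).
\end{equation}

Near each $x_i$, trivialize $L^k$ by the $k$-th power of the unit frame $e/|e|_h$ from our atlas. Let
$\kappa_i(z,z')$ represent $B_k(z,z')$ near $(x_i,x_{i+1})$. It is the product of a function holomorphic
in $(z,\bar z')$ and the factor $e^{-k(\varphi(z)+\varphi(z'))/2}$. On the balls of radius $1/k$ this
factor varies by a bounded ratio, and its logarithm has gradient $O(k)$. By \eqref{eq:twosided} and
Cauchy's inequalities, $|\nabla\kappa_i|\le Ck^{n-A+1}$ on $Z_i\times Z_{i+1}$. Hence
\begin{equation}\label{eq:const}
\kappa_i(z,z')=\kappa_i(x_i,x_{i+1})\bigl(1+O(k^{-2})\bigr)\qquad\text{on }Z_i\times Z_{i+1}.
\end{equation}

\noindent\emph{Step 2: the perturbation.} For $1\le i\le m-1$, choose $c_i$ so that
\[
c_i\int_{Z_i}\exp(-k^8\varrho_{x_i})\,dV=\tau k^{-n}.
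\]
Then $c_i\asymp k^{7n-N}$. Define $V=V_k$ as in the statement, using these indices. Since
$m\le C\sqrt k$, we get
\[
\sum_ic_i+\|V\|_{\mathscr C^j}\le Cmk^{7n+8j-N}\longrightarrow0 .
\]
Let $\widehat V$ be obtained from $V$ by multiplying its $i$-th term by $\mathbf 1_{Z_i}$. Then
$\|V-\widehat V\|_\infty\le Ce^{-ck^2}$.

For a bounded function $W\ge0$, let $T_W:=B_kWB_k\ge0$, acting on $H^0(X,L^k)$. The reproducing section
at $y$ for the measure $(1+V)dV$ is $(\Id+T_V)^{-1}b_y$. Because $V\ge0$, we have
\[
|B_k'(x,y)|\ge\bigl|\bigl((\Id+T_V)^{-1}b_y\bigr)(x)\bigr| .
\]
By the resolvent identity and \eqref{eq:trivial}, replacing $V$ by $\widehat V$ changes the right-hand
side by $O(k^ne^{-ck^2})$.

Since $\|\widehat V\|_\infty<1$, we may expand $(\Id+T_{\widehat V})^{-1}$ in a Neumann series. Its kernel
at $(x,y)$ becomes a sum over all \emph{paths} $\mathbf i=(i_0,i_1,\dots,i_{q+1})$, where $q\ge0$,
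$i_0=0$, $i_{q+1}=m$, and $1\le i_a\le m-1$ for $1\le a\le q$. The term of $\mathbf i$ is
\[
I_{\mathbf i}:=(-1)^q\int_{Z_{i_1}\times\dots\times Z_{i_q}}
B_k(x,z_1)\widehat V(z_1)B_k(z_1,z_2)\cdots\widehat V(z_q)B_k(z_q,y)\,dV^{\otimes q},
\]
and it satisfies
\begin{equation}\label{eq:path}
|I_{\mathbf i}|\le k^n\tau^{-1}\prod_{a=0}^q\tau\beta_{i_ai_{a+1}} .
\end{equation}

\noindent\emph{Step 3: the direct path.} Put $W_l:=\prod_{i<l}\tau\beta_{i,i+1}$, with $W_0:=1$. By
\eqref{eq:const} and $mk^{-2}\to0$, the path $\mathbf i_*=(0,1,\dots,m)$ satisfies
\begin{equation}\label{eq:direct}
|I_{\mathbf i_*}|=(1+o(1))\,k^n\tau^{-1}W_m .
\end{equation}

\noindent\emph{Step 4: the other paths.} Let $\pi_{il}:=\tau\beta_{il}W_i/W_l$. The right-hand side of
\eqref{eq:path} equals
\[
k^n\tau^{-1}W_m\prod_{a=0}^q\pi_{i_ai_{a+1}} .
\]
By definition, $\pi_{i,i+1}=1$. Call a step $i\to l$ \emph{exceptional} if $l\ne i+1$. If $l\le i$, then
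$W_i\le W_l$, and so $\pi_{il}\le C\tau$. If $l=i+p$ with $p\ge2$, then \eqref{eq:beta} gives
\[
\pi_{il}\le Ck^{-2Ap}\bigl(Ck^{N+A}\bigr)^p\le(Ck^{-2})^p .
\]
The sum $\delta_k$ of $\pi_{il}$ over all exceptional pairs $(i,l)$ is therefore at most
$C(m^2\tau+mk^{-4})$, which tends to $0$. A path is determined by the ordered list of its exceptional
steps, and only $\mathbf i_*$ has none. Hence
\[
\sum_{\mathbf i\ne\mathbf i_*}|I_{\mathbf i}|\le k^n\tau^{-1}W_m\sum_{l\ge1}\delta_k^{\,l}
=o\bigl(k^n\tau^{-1}W_m\bigr).
\]
By \eqref{eq:direct}, the whole sum has modulus at least $W_m$ for large $k$. Finally,
\[
W_m\ge(ck^{-N-A})^m\ge\exp\bigl(-C\sqrt{k\log k}\bigr),
\]
which dominates the error $O(k^ne^{-ck^2})$ of Step 2.
\end{proof}

\subsection{Passage to the limit}
\begin{proof}[Proof of Theorem~\ref{Thm_dich}(b)]
Let $h_0$ be a real-analytic positive metric. Choose $\delta\in(0,1)$ so that $h_0e^{\psi}$ is positive
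whenever $\|\psi\|_{\mathscr C^2}\le\delta$. We construct real-analytic positive metrics
$h_j=h_{j-1}e^{\psi_j}$ and integers $k_1<k_2<\cdots$ by induction.

Let $E_0$ be the component of $E$ containing $x$ and $y$. The open set $\{d(\cdot,E_0)<1/(2j)\}$ is
connected, so it contains a smooth embedded arc $\Gamma_j$ from $x$ to $y$. Apply
Proposition~\ref{prop:chain} to $h_{j-1}$ and $\Gamma_j$, with $j+2$ in place of $j$. Put
\[
\psi_j:=k_j^{-1}\log(1+V_{k_j}),\qquad\text{so that}\quad h_j^{k_j}=h_{j-1}^{k_j}(1+V_{k_j}).
\]
If $k_j$ is large enough, then:
\begin{enumerate}
\item[(i)] $\|\psi_j\|_{\mathscr C^{j+2}}\le2^{-j}\delta$, and the coefficients of $V_{k_j}$ satisfy
$\sum_ic_i\le2^{-j-1}$;
\item[(ii)] the kernels of $h_j$ satisfy $|B_k(x,y)|>\exp(-f(k)\sqrt{k\log k})$ for $k=k_1,\dots,k_j$.
\end{enumerate}
For $k=k_j$, property (ii) holds as soon as $f(k_j)>C_*$. For the earlier values of $k$, it is inherited
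from $h_{j-1}$. Indeed, for fixed $k$, the number $|B_k(x,y)|$ depends continuously on the metric in the
uniform topology.

By (i), the metrics $h_j$ converge in $\Cinf$ to a positive metric $h=h_0\exp(\sum_j\psi_j)$. By (ii) and
continuity, $h$ satisfies the required lower bound for every $k_j$.

It remains to check that $h$ is analytic near each $p\notin E$. Let $j\ge1/d(p,E)$. Every point $x_i$ of
$\Gamma_j$ then satisfies $d(p,x_i)\ge\frac12d(p,E)$. By Lemma~\ref{lem:rho}, we have
$\re\widetilde\varrho_{x_i}\ge0$ on $\cP:=\cP(p,\frac12a_0d(p,E))$. Thus $|\widetilde V_{k_j}|\le2^{-j-1}$ on
$\cP$, and $\psi_j$ extends to $\cP$ with $|\widetilde\psi_j|\le2^{-j}$. The set $\cP$ does not depend on $j$,
so the sum of these terms extends to $\cP$. The finitely many remaining $\psi_j$ are real-analytic on $X$.
Hence $h$ is real-analytic near $p$.
\end{proof}

\end{document}
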